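\documentclass[11pt]{article}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{times,amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\sig}{sig}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{ruleP}{Rule P}
\newtheorem*{ruleS}{Rule S}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{\textbf{Recognizing Double Covers and Regular Covers\\ of Graphs Is NP-Complete}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph $G$ is a \emph{regular cover} of a graph $H$ if $H$ is the quotient of $G$ by a freely acting group. We prove that, given $G$ and $H$, it is NP-complete to decide whether this is the case. This holds for every fixed number $k\ge 2$ of sheets, in particular for double covers. For even $k$ it holds already for graphs of treewidth $2$, and hence for planar graphs. This settles problems left open by Fiala, Klav\'ik, Kratochv\'il and Nedela.

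We give reduction rules with constraints, of the kind used to recognize hyperelliptic graphs. These rules recognize double covers in polynomial time when $G$ is hyperelliptic. We also show that for every fixed $H$ the regular covers of $H$ can be recognized in quasipolynomial time.
\end{abstract}

\section{Introduction}

\paragraph{Motivation} In this paper we ask how hard it is to tell whether one given graph is the quotient of another by a free group action. The first case, that of a group of order two, is already of interest: given $G$ and $H$, is $G$ a double cover of $H$?

Regular covers are a standard way to build large symmetric graphs from small ones \cite{GT}, and covers describe which networks cannot be told apart by local computation \cite{Angluin,Bod89}. When $G$ and $H$ have the same size, the question is graph isomorphism, which can be solved in quasipolynomial time \cite{Babai}. One might hope that the group action keeps the general problem about as easy. We show that it does not.

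\paragraph{Different notions of covering} A \emph{cover} $G\to H$ sends the neighbors of each vertex bijectively to the neighbors of its image. It is \emph{$k$-fold} if all fibers have $k$ elements, and \emph{regular} if the fibers are the orbits of a freely acting group of automorphisms. The problem \textsc{RegularCover} asks whether a connected graph $G$ regularly covers a connected graph $H$. Its restriction to $|V(G)|=k|V(H)|$ is \textsc{$k$-FoldRegularCover}, and dropping regularity gives \textsc{$k$-FoldCover}. For $k=2$ the last two problems coincide.

\paragraph{Known results} Bodlaender \cite{Bod89} showed in 1989 that \textsc{$k$-FoldCover} is at least as hard as graph isomorphism for every $k$. Chaplick, Fiala, van 't Hof, Paulusma and Tesa\v{r} \cite{CFHPT} proved NP-completeness for $k=3$, and their reduction adapts to $k>3$. They also showed that testing for a cover is NP-complete when $G$ has pathwidth at most $5$.

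The study of \textsc{RegularCover} is due to Fiala, Klav\'ik, Kratochv\'il and Nedela \cite{FKKN,FKKN2}. They point out that no NP-hardness reduction is known for it, and they leave open the complexity of \textsc{$2$-FoldCover} and of \textsc{$k$-FoldRegularCover} for all $k\ge2$. Lubiw \cite{Lubiw} proved that finding a fixed point free involution is NP-complete, but this does not help, because in her reduction the quotient reveals the satisfying assignment.

For planar $G$, the algorithm of \cite{FKKN} takes time $2^{|E(H)|/2}$ times a polynomial. It is polynomial if $G$ is $3$-connected, if $H$ is $2$-connected, or if $k$ is odd. Its only slow step is a generalized matching problem, which Folwarczn\'y and Knop \cite{FK} showed to be NP-hard. That leaves the planar case open, since hard matching instances need not come from graphs.

\paragraph{Our results} The main theorem answers these questions.

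\begin{theoremintro}[=Theorem \ref{thm:hard}]\label{thm:A}
For every $k\ge 2$, \textsc{$k$-FoldRegularCover} is NP-complete. For even $k$ it remains NP-complete when $G$ and $H$ are simple graphs of treewidth $2$.
\end{theoremintro}

So \textsc{$2$-FoldCover} and \textsc{RegularCover} are NP-complete, even on planar graphs. Together with \cite{FKKN} this gives a dichotomy: on planar graphs, \textsc{$k$-FoldRegularCover} is polynomial for odd $k$ and NP-complete for even $k$. The bound on the treewidth is optimal, because a finite tree covers no simple graph other than itself.

Between the trees and the graphs of treewidth $2$ lie the hyperelliptic graphs, and for these the picture changes.

\begin{theoremintro}[=Theorem \ref{thm:hyper}]
Given a hyperelliptic graph $G$ and a graph $H$, one can decide in polynomial time whether $G$ is a double cover of $H$.
\end{theoremintro}

\paragraph{Covers of a fixed graph} In 1991, Abello, Fellows and Stillwell \cite{AFS} asked whether there is a fixed graph $H$ whose regular covers are NP-hard to recognize. The question is repeated in \cite{FKKN}. We observe that standard facts on the enumeration of finite groups give a negative answer, unless all of NP can be solved in quasipolynomial time.

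\begin{theoremintro}[=Theorem \ref{thm:fixed}]
For every fixed $H$, one can decide in time $n^{O(\log^2 n)}$ whether a graph with $n$ vertices is a regular cover of $H$.
\end{theoremintro}

\paragraph{Relation to hyperelliptic graphs} Our reduction rules resemble those of Bodewes, Bodlaender, Cornelissen and van der Wegen \cite{BBCW}, who recognize graphs that have a map of degree two to a tree. They record by a \emph{constraint} that two vertices must have the same image. Their reduction rules push such a constraint into the graph and delete what lies in parallel to it, and the bound on treewidth guarantees that some rule applies.

For our double cover algorithm, we carry this scheme over to a prescribed target $H$. The resulting decomposition is close to the one along $2$-cuts in \cite{FKKN2}. In contrast to \cite{BBCW}, our parallel rule involves a choice, which corresponds to the matching problem of \cite{FKKN,FK}. For hyperelliptic graphs, an argument from \cite{BBCW} reduces the choice to bipartite matching. The new ingredient in Theorem \ref{thm:A} is a family of graphs of treewidth $2$ in which the choice encodes an NP-complete problem.

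\section{Preliminaries}

Graphs are finite and simple unless stated otherwise, and input graphs are connected. Hardness for simple graphs implies hardness in the more general model of \cite{FKKN}. A graph has treewidth at most $2$ if and only if it has no $K_4$ minor. Such graphs are planar, and gluing two of them along a vertex or an edge gives another one.

\subsection{Covers and Voltages}

\begin{definition}
A \emph{cover} $\phi\colon G\to H$ is a map $V(G)\to V(H)$ that, for each vertex $v$, sends the neighbors of $v$ bijectively to the neighbors of $\phi(v)$. If $H$ is connected, all fibers have the same size, the \emph{degree} of $\phi$. The cover is \emph{regular} if its fibers are the orbits of a group of automorphisms that acts freely on $V(G)$.
\end{definition}

A cover preserves vertex degrees, and its fibers are independent sets. For a double cover, exchanging the two vertices in every fiber is an automorphism, the \emph{deck involution}. So every double cover is regular.

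\begin{definition}
A \emph{voltage assignment} on $H$ with values in a group $\Gamma$ gives each ordered pair $(y,z)$ of adjacent vertices an element $c(y,z)\in\Gamma$, with $c(z,y)=c(y,z)^{-1}$. Its \emph{lift} has vertex set $V(H)\times\Gamma$, and $(y,g)$ is adjacent to $(z,g\,c(y,z))$.
\end{definition}

The projection of a lift to $H$ is a regular cover with group $\Gamma$, and up to isomorphism every regular cover arises in this way \cite[Chapter 2]{GT}.

\begin{example}\label{ex:cycle}
Take a cycle of length $\ell$ and $\Gamma=\Z_k$. If all voltages are $0$, the lift consists of $k$ cycles of length $\ell$. If one edge has voltage $1$ and the others have voltage $0$, the lift is one cycle of length $k\ell$.
\end{example}

\subsection{Hyperelliptic Graphs}

Place chips on the vertices of a connected graph. A set $W$ of vertices is \emph{valid} if each $w\in W$ has at least as many chips as it has edges leaving $W$. \emph{Firing} $W$ moves one chip along each edge leaving $W$. Being obtainable by firing valid sets is an equivalence relation on configurations, and one can always pass from a configuration to an equivalent one by firing an increasing sequence of nonempty valid sets \cite{DG}.

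A graph has \emph{divisorial gonality at most $2$} if there is a configuration of two chips such that each vertex carries a chip in some equivalent configuration. We call a connected graph \emph{hyperelliptic} if it can be turned into such a graph by subdividing edges and adding leaves. This is the most inclusive of the three notions in \cite{BBCW}. Since treewidth is a lower bound for divisorial gonality \cite{DG}, hyperelliptic graphs have treewidth at most $2$.

The next lemma is implicit in \cite[Section 3]{BBCW}.

\begin{lemma}\label{lem:three}
If two vertices $u,v$ of a hyperelliptic graph are joined by three edge-disjoint paths, then every cycle through $u$ contains $v$.
\end{lemma}

\begin{proof}
A counterexample remains one after subdividing edges and adding leaves, so assume that the divisorial gonality is at most $2$. At most two edges leave a valid set, so every valid set contains both $u$ and $v$ or neither.

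Start with a chip on $u$, and fire increasing sets until $v$ has a chip. None of these sets contains $v$, so none contains $u$. Hence the chips now lie on $u$ and $v$.

Suppose that a cycle $C$ contains $u$ but not $v$, and let $t\ne u$ be a vertex of $C$. Fire increasing sets until $t$ has a chip. The first set $W$ is nonempty and misses $t$. Some edge leaves $W$, so $W$ contains $u$ or $v$, and therefore both. Then two edges of $C$ leave $W$, while $C$ carries only one chip. So $W$ is not valid, a contradiction.
\end{proof}

\subsection{Constraints}

\begin{definition}
An \emph{instance} consists of a graph $G$, a connected graph $H$ and a \emph{constraint} $(F,x)$, where $\emptyset\ne F\subseteq V(G)$ and $x\in V(H)$. We call the vertices of $F$ the \emph{poles} and $x$ the \emph{root}. A \emph{solution} is a cover $\phi\colon G\to H$ with $\phi^{-1}(x)=F$.
\end{definition}

\begin{definition}
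A \emph{piece} of $G$ at $F$ consists of a component of $G-F$, called its \emph{interior}, together with $F$ and the edges between this component and $F$. Pieces of $H$ at $x$ are defined in the same way. A piece $A$ of $G$ \emph{folds onto} a piece $B$ of $H$ if there is a cover $A\to B$ whose fiber over $x$ is $F$.
\end{definition}

\begin{lemma}\label{lem:pieces}
A solution $\phi$ restricts to a cover from the interior of each piece of $G$ onto the interior of a piece of $H$. Over each piece of $H$, the degrees of these covers add up to $|F|$.
\end{lemma}

\begin{proof}
The map $G-F\to H-x$ is again bijective on neighborhoods, so it maps components onto components. Its fibers have size $|F|$.
\end{proof}

\section{Reduction Rules for Double Covers}\label{sec:rules}

In this section $F=\{u,v\}$. For pieces $A,A'$ at $F$ we write $A\equiv A'$ if there is an isomorphism between them that fixes $u$ and $v$. The \emph{mirror image} $\overline A$ is obtained by exchanging the names of the two poles. Identifying the poles to a root, and keeping any parallel edges, gives a rooted graph $A^\circ$. Isomorphisms $A^\circ\cong B$ must preserve the root. If $A$ folds onto some piece, then $A$ contains a $u$--$v$ path, and the deck involution shows that $A\equiv\overline A$.

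\subsection*{The Reduction Rules}

The first rule removes pieces that lie in parallel.

\begin{ruleP}
Suppose that $H$ has more than one vertex. Choose a piece $B$ of $H$, and choose either
\begin{enumerate}
\item[(i)] one piece $A$ of $G$ that folds onto $B$ (a \emph{fold}), or
\item[(ii)] two pieces $A,A'$ of $G$ with $A'\equiv\overline A$ and $A^\circ\cong B$ (a \emph{pair}).
\end{enumerate}
Delete the interiors of the chosen pieces.
\end{ruleP}

The second rule tests for a fold by moving the constraint inwards.

\begin{ruleS}
Suppose that the instance consists of one piece $A$ and one piece $B$, that $A$ contains a $u$--$v$ path, and that at least two interior vertices lie on all such paths. Let $w$ be the first and $w'$ the last of these vertices. Let $L$ be the vertex set of the component of $u$ in $A-w$, and $L'$ that of $v$ in $A-w'$.

Choose a vertex $y\ne x$ of $B$ with the following property. If $M$ is the vertex set of the component of $x$ in $B-y$, there are isomorphisms
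\[
A[L\cup\{w\}]\to B[M\cup\{y\}]\quad\text{and}\quad A[L'\cup\{w'\}]\to B[M\cup\{y\}]
\]
that send $u,v$ to $x$ and $w,w'$ to $y$. Delete $L$, $L'$ and $M$, and impose the constraint $(\{w,w'\},y)$.
\end{ruleS}

A rule may have several outcomes, or none. We call it \emph{safe} if an instance that meets its hypotheses is solvable precisely when some outcome is solvable. A piece of $G$ at $\{u,v\}$ is \emph{admissible} if $G$ has a $u$--$v$ path that avoids its interior.

\begin{theorem}\label{thm:rules}
Rules P and S are safe. For connected $G$ of treewidth at most $2$ they are complete, in the following sense.
\begin{enumerate}
\item[\textup{(i)}] Every double cover $G\to H$ has a fiber at which all pieces are admissible.
\item[\textup{(ii)}] If an admissible piece $A$ folds onto a piece $B$, then $A$ meets the hypotheses of Rule S.
\item[\textup{(iii)}] If Rule S is applied to an admissible piece $A$ of $G$ and a piece of $H$, then the pieces of each outcome are pieces of $H$ and admissible pieces of $G$. The latter have smaller interior than $A$.
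\end{enumerate}
\end{theorem}

\subsection*{Safeness}

\begin{lemma}\label{lem:P}
Rule P is safe.
\end{lemma}

\begin{proof}
Let $\phi$ be a solution and $B$ a piece of $H$. By Lemma \ref{lem:pieces}, one or two pieces lie over $B$. If there is one, it folds onto $B$. If there are two, each interior maps isomorphically to that of $B$, and the deck involution exchanges the two pieces and the two poles. So they form a pair. In both cases $\phi$ restricts to a solution of the outcome.

Conversely, a fold or a pair gives a double cover of $B$ with fiber $\{u,v\}$ over $x$. It combines with a solution of the outcome to a solution of the instance.
\end{proof}

\begin{lemma}\label{lem:S}
Rule S is safe.
\end{lemma}

\begin{proof}
The sets $L\cup\{w\}$ and $L'\cup\{w'\}$ are disjoint. The only outside neighbors of $L$, $L'$ and $M$ are $w$, $w'$ and $y$, respectively. Hence the two isomorphisms and a solution of the outcome combine to a solution of the instance.

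Conversely, let $\phi$ be a solution with deck involution $\sigma$. As $\sigma$ exchanges $u$ and $v$, it exchanges $w$ with $w'$ and $L$ with $L'$. So $\phi$ is injective on $L\cup\{w\}$. Put $y=\phi(w)$. The set $\phi(L)$ is connected, contains $x$, and is closed under taking neighbors in $B-y$. Thus $\phi(L)=M$ and $\phi^{-1}(M)=L\cup L'$. Every edge of $B[M\cup\{y\}]$ has an end in $M$, so it lifts to an edge of $A[L\cup\{w\}]$. This gives the first isomorphism, and the second follows by symmetry. The rest of $\phi$ solves the outcome.
\end{proof}

\subsection*{Completeness}

Let $G$ be connected and of treewidth at most $2$.

\begin{lemma}\label{lem:start}
Every double cover $G\to H$ has a fiber at which all pieces are admissible.
\end{lemma}

\begin{proof}
Let $\sigma$ be the deck involution. Among all paths that join a vertex to its image under $\sigma$, let $P$ be a shortest one. It has length at least $2$ and meets $\sigma(P)$ only in its ends. So $C=P\cup\sigma(P)$ is a cycle, on which $\sigma$ acts as a half turn.

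A \emph{chord} is a path with distinct ends on $C$ and no inner vertex or edge on $C$. Its \emph{span} is the distance between its ends along $C$. Two chords cannot have four distinct ends that alternate on $C$. If they were disjoint, they would form a subdivision of $K_4$ with $C$. If not, a component of $G-C$ would have three neighbors on $C$, which also gives a $K_4$ minor.

Take a chord of maximum span, with ends $u$ and $q$. If there is no chord, let $u$ be any vertex of $C$. Put $v=\sigma(u)$. Suppose that a chord has its ends $a,b$ in different components of $C-\{u,v\}$. A shortest arc of $C$ from $a$ to $b$ has $u$ or $v$ as an inner vertex, and after applying $\sigma$ to this chord we may assume it is $u$. Since ends do not alternate, $q$ lies on this arc as well. Then the span of the chord from $u$ to $q$ is not maximum, a contradiction.

So the two components of $C-\{u,v\}$ lie in different components of $G-\{u,v\}$. The interior of any piece avoids one of them, and hence the piece is admissible.
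\end{proof}

\begin{lemma}\label{lem:cut}
If an admissible piece $A$ folds onto a piece, then at least two interior vertices lie on all $u$--$v$ paths of $A$.
\end{lemma}

\begin{proof}
Suppose that there is no such vertex. The poles are not adjacent in $A$, so by Menger's theorem $A$ has two internally disjoint $u$--$v$ paths, each with an inner vertex. Join them by a shortest path in the connected interior of $A$. Together with a $u$--$v$ path that avoids the interior, this gives a subdivision of $K_4$, a contradiction. So there is one such vertex, and its image under the deck involution is another.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rules}]
By Lemmas \ref{lem:P}--\ref{lem:cut}, only (iii) remains. On the side of $A$, the interior of a piece of the outcome has no neighbor in $L\cup L'$, a set that contains $u$ and $v$. So it is a component of $G-\{w,w'\}$. It lies in the interior of $A$ and misses $w$, so it is smaller. To get from $w$ to $w'$ while avoiding it, go through $L$ to $u$, then to $v$ outside the interior of $A$, and then through $L'$. On the side of $B$, a component of $B-y$ that does not contain $x$ is a component of $H-y$.
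\end{proof}

\begin{remark}\label{rem:choice}
A piece $B$ of $H$ may be available both for a pair and for the fold of a piece that is twice as large. Switching between these options affects three pieces of $G$ at once. The next section builds a reduction on this.
\end{remark}

\section{Hardness}\label{sec:hard}

\begin{theorem}\label{thm:hard}
For every $k\ge 2$, \textsc{$k$-FoldRegularCover} is NP-complete. For even $k$ it remains NP-complete when $G$ and $H$ are simple graphs of treewidth $2$.
\end{theorem}

Fix $k\ge2$. We isolate an assignment problem, realize it by pieces, and prove the two directions of the reduction.

\subsection*{Assigning Edges to Slots}

An input of \textsc{Slots} is a graph $X=(V,E)$ with at least two edges and no isolated vertex, together with a list of $k|E|$ \emph{slots}. A slot is a pair $(\alpha,S)$, where $\alpha\in V$ and $S$ is a set of edges at $\alpha$. The list may contain repetitions. An \emph{assignment} gives each edge $e$ to one of its ends $\alpha$, and reserves for it $k$ slots $(\alpha,S)$ with $e\in S$. No slot may be reserved twice, and so every slot is reserved exactly once. The question is whether an assignment exists.

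\begin{lemma}\label{lem:slots}
\textsc{Slots} is NP-hard.
\end{lemma}

\begin{proof}
We reduce from \textsc{Exact Cover by 3-Sets} \cite{GJ}: given a set $U$ of size $3q$ and $m$ triples in $U$, do some of the triples partition $U$? We may assume that $q\ge1$ and that every element lies in a triple, so $m\ge q$.

The vertices of $X$ are the triples, the elements of $U$, and three further vertices $d_1,d_2,d_3$. A triple $T=\{t_1,t_2,t_3\}$ has six edges $e_1,\dots,e_6$, indexed modulo $6$, which lead to $t_1,d_1,t_2,d_2,t_3,d_3$ in this order. The slot $(T,\{e_i,e_{i+1}\})$ occurs once for odd $i$ and $k-1$ times for even $i$. Each element of $U$ has $k$ slots and each $d_j$ has $k(m-q)$ slots. For these, $S$ consists of all edges at the vertex. In total there are $3km+3kq+3k(m-q)=k|E|$ slots.

Take an assignment. Exactly $k$ slots at $T$ contain $e_i$, so if $e_i$ is given to $T$, it uses all of them. Every slot is used once, so exactly one of $e_i,e_{i+1}$ is given to $T$. Hence $T$ receives either $e_1,e_3,e_5$ or $e_2,e_4,e_6$. Select $T$ in the second case. An element of $U$ receives the edges from the selected triples that contain it, and it receives exactly one edge. So the selected triples partition $U$.

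Conversely, let $q$ triples partition $U$. Give $e_2,e_4,e_6$ to $T$ if $T$ is one of them, and $e_1,e_3,e_5$ otherwise. Give all remaining edges to their other ends. Each element receives one edge and each $d_j$ receives $m-q$ edges, so the slots can be reserved as required.
\end{proof}

\subsection*{The Construction}

Take an input of \textsc{Slots}. We call the elements of $V\cup E$ \emph{labels}, and give them distinct lengths $\ell_\gamma\in\{3,\dots,|V|+|E|+2\}$. The indices $i$ and $j$ run over $\Z_k=\{0,\dots,k-1\}$. The interior of each piece will consist of a few vertices, called \emph{hubs}, with rings attached to them.

\begin{definition}
Let $\gamma$ be a label. A \emph{short $\gamma$-ring} at a hub $t$ is a new cycle of length $\ell_\gamma$ with one vertex joined to $t$ by an edge. A \emph{long $\gamma$-ring} on a tuple of hubs $(t_0,\dots,t_{k-1})$ is a new cycle with vertices $0,\dots,k\ell_\gamma-1$ in this order, in which vertex $i\ell_\gamma$ is joined to $t_i$ for each $i$. We use rings in three ways.
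\begin{enumerate}
\item[(i)] To \emph{mark} $t$ with $\gamma$ is to attach $k$ short $\gamma$-rings at $t$.
\item[(ii)] To \emph{block} $\gamma$ at $t$ is to attach one long $\gamma$-ring on $(t,\dots,t)$.
\item[(iii)] A \emph{$\gamma$-bundle} on a tuple of $k$ distinct hubs consists of $k$ long $\gamma$-rings on this tuple.
\end{enumerate}
\end{definition}

Each of the three adds $k$ edges at every hub involved, and $k\ell_\gamma$ vertices per hub. A bundle does not change when its tuple is rotated cyclically.

\begin{definition}
To give a hub the \emph{vertex code} $\alpha\in V$, mark it with $\alpha$ and block all other labels from $V$ at it. To give a tuple of $k$ distinct hubs the \emph{edge code} $e\in E$, mark each of its hubs with $e$ and put an $f$-bundle on the tuple for every $f\in E\setminus\{e\}$.
\end{definition}

The graph $G$ has poles $u_0,\dots,u_{k-1}$ and two kinds of pieces. Here $e\in E$ and $\alpha$ is an end of $e$.
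\begin{itemize}
\item The \emph{small piece} $A(\alpha,e)$ has hubs $a_i$, with $a_i$ joined to $u_i$. Each hub has vertex code $\alpha$, and $(a_0,\dots,a_{k-1})$ has edge code $e$.
\item The \emph{large piece} $D(\alpha,e)$ has hubs $a_{ij}$, with $a_{ij}$ joined to $u_i$. Each row $(a_{i0},\dots,a_{i,k-1})$ has edge code $e$. Each hub $a_{i0}$ has vertex code $\alpha$. Each column $(a_{0j},\dots,a_{k-1,j})$ with $j\ne0$ carries a $\gamma$-bundle for every $\gamma\in V$.
\end{itemize}
For each edge $e$ and each end $\alpha$ of $e$, the graph $G$ contains $k$ copies of $A(\alpha,e)$ and one copy of $D(\alpha,e)$.

The graph $H$ has root $x$ and also two kinds of pieces. All their hubs are joined to $x$.
\begin{itemize}
\item The \emph{slot piece} $B(\alpha,S)$ has one hub. It has vertex code $\alpha$, it is marked with the labels in $S$, and the labels in $E\setminus S$ are blocked at it.
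\item The piece $C(e;\alpha_0,\dots,\alpha_{k-1})$ has hubs $b_j$, where $b_j$ has vertex code $\alpha_j$ and $(b_0,\dots,b_{k-1})$ has edge code $e$.
\end{itemize}
The graph $H$ contains one slot piece for each slot. For each edge $e=\{\alpha,\beta\}$, with its ends in an arbitrary order, it also contains the three pieces
\[
C_{\alpha,e}=C(e;\alpha,\dots,\alpha),\qquad C_{\beta,e}=C(e;\beta,\dots,\beta),\qquad Z_e=C(e;\alpha,\beta,\dots,\beta).
\]

Both graphs are simple and connected, and they can be built in polynomial time. Since $|E|\ge2$, every edge code contains a bundle. So the interiors described above are connected, and they really define pieces.

\begin{lemma}\label{lem:shape}
We have $|V(G)|=k|V(H)|$. Every cover $G\to H$ maps poles to the root, hubs to hubs and ring vertices to ring vertices. If $k=2$, then $H$ and the graph $G$ with an added edge $u_0u_1$ have treewidth $2$.
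\end{lemma}

\begin{proof}
There are $4k^2|E|$ hubs in $G$ and $4k|E|$ hubs in $H$, and both graphs have $k\sum_\gamma\ell_\gamma$ ring vertices per hub. This gives the first claim.

The poles and the root have degree $4k|E|$, hubs have degree $1+k(|V|+|E|)$, and ring vertices have degree $2$ or $3$. As $|V|\le2|E|$, we have $3<1+k(|V|+|E|)<4k|E|$. This gives the second claim.

Let $k=2$. Delete all rings, and join two hubs by an edge if they carried a bundle. With the edge $u_0u_1$, a small piece becomes a $4$-cycle. A large piece becomes the $4$-cycle $u_0a_{01}a_{11}u_1$ with triangles glued to the edges $u_0a_{01}$ and $u_1a_{11}$. These graphs are glued along $u_0u_1$. The pieces of $H$ become edges and triangles, glued at $x$. So far the treewidth is $2$.

Now put the rings back. A short ring with its hub is a cycle with a pendant edge. A long ring with its hub, or with its two hubs and the edge between them, consists of three paths with common ends. So we only glue on graphs of treewidth $2$ along vertices and edges.
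\end{proof}

\subsection*{From Assignments to Covers}

We use voltages in $\Z_k$ and identify $(x,i)$ with $u_i$. Voltages that are not mentioned are $0$. With these zero voltages, rings lift to one copy in each of the $k$ sheets. The point of the construction is that a bundle can lie over a mark as well as over a block.

\begin{lemma}\label{lem:bundle}
Suppose that a hub $b$ is marked with $\gamma$, or that $\gamma$ is blocked at $b$. There are voltages on the $\gamma$-rings at $b$ and their attaching edges for which these rings lift to a $\gamma$-bundle on $((b,0),\dots,(b,k-1))$.
\end{lemma}

\begin{proof}
For a mark, give one edge of each of the $k$ cycles voltage $1$. As in Example \ref{ex:cycle}, each short ring lifts to one long ring on the tuple.

For a block, give the edge from vertex $i\ell_\gamma$ to $b$ voltage $i$. The cycle lifts to $k$ cycles, and in the one in sheet $s$, vertex $i\ell_\gamma$ is joined to $(b,s+i)$. Each is a long ring on the tuple, after a rotation.
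\end{proof}

\begin{lemma}\label{lem:lifts}
Up to isomorphisms that fix the poles, there are voltages for which
\begin{enumerate}
\item[\textup{(i)}] $B(\alpha,S)$ lifts to $A(\alpha,e)$, if $e\in S$;
\item[\textup{(ii)}] $C(e;\alpha_0,\dots,\alpha_{k-1})$ lifts to $D(\alpha,e)$, if $\alpha$ is one of the $\alpha_j$;
\item[\textup{(iii)}] $C_{\alpha,e}$ lifts to $k$ copies of $A(\alpha,e)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Apply Lemma \ref{lem:bundle} to all labels in $E\setminus\{e\}$. The vertex code and the mark $e$ are copied to each sheet.

(ii) Rotate the hubs so that $\alpha_0=\alpha$. Apply Lemma \ref{lem:bundle} to all labels from $V$ at all hubs $b_j$ with $j\ne0$. With $a_{ij}=(b_j,i)$, the lift is $D(\alpha,e)$.

(iii) Give the edge from $b_j$ to $x$ voltage $j$. The interior lifts to $k$ copies of itself, and in sheet $s$ the hub $b_j$ is joined to $u_{s+j}$. After rotating its hubs, each copy is $A(\alpha,e)$.
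\end{proof}

For $k=2$, parts (ii) and (iii) give $C_{\alpha,e}$ the two options of Remark \ref{rem:choice}.

\begin{lemma}\label{lem:yes}
If there is an assignment, then $G$ is a regular cover of $H$.
\end{lemma}

\begin{proof}
Suppose that $e=\{\alpha,\beta\}$ is given to $\alpha$. By Lemma \ref{lem:lifts} we can choose voltages with the following effect.
\begin{center}
\begin{tabular}{ll}
\hline
Pieces of $H$ & Lift\\
\hline
the $k$ slot pieces reserved for $e$ & $k$ copies of $A(\alpha,e)$\\
$C_{\alpha,e}$ & $D(\alpha,e)$\\
$Z_e$ & $D(\beta,e)$\\
$C_{\beta,e}$ & $k$ copies of $A(\beta,e)$\\
\hline
\end{tabular}
\end{center}
As $e$ varies, every piece of $H$ and every piece of $G$ occurs exactly once. So the lift of $H$ is isomorphic to $G$.
\end{proof}

\subsection*{From Covers to Assignments}

Let $\phi\colon G\to H$ be any cover, regular or not. By Lemma \ref{lem:shape} it has degree $k$ and satisfies the constraint $(\{u_0,\dots,u_{k-1}\},x)$, so Lemma \ref{lem:pieces} applies. The \emph{signature} $\sig(t)$ of a hub $t$ is the set of labels with which it is marked.

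\begin{lemma}\label{lem:sig}
For every hub $a$ of $G$ we have $\sig(a)\subseteq\sig(\phi(a))$.
\end{lemma}

\begin{proof}
Take a short $\gamma$-ring at $a$, and let $r$ be its vertex of degree $3$. Going around the ring gives a closed walk of length $\ell_\gamma$ at $r$ that never turns back and whose inner vertices have degree $2$. Its image is a walk of the same kind at $\phi(r)$.

In $H$, such a walk follows a ring from a vertex of degree $3$ to the next one. Its length shows that this ring has label $\gamma$. In a long ring, consecutive vertices of degree $3$ are distinct, because $k\ge2$. So the ring is short. The hub $\phi(a)$ is adjacent to $\phi(r)$, and hence it is marked with $\gamma$.
\end{proof}

\begin{lemma}\label{lem:no}
If there is a cover $\phi\colon G\to H$, then there is an assignment.
\end{lemma}

\begin{proof}
Both $A(\alpha,e)$ and $D(\alpha,e)$ have a hub with signature $\{\alpha,e\}$. The hub of $B(\beta,S)$ has signature $\{\beta\}\cup S$, and the hubs of $C(f;\alpha_0,\dots,\alpha_{k-1})$ have signatures $\{\alpha_j,f\}$. By Lemma \ref{lem:sig}, the only possible images of $A(\alpha,e)$ and $D(\alpha,e)$ are therefore
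\[
C_{\alpha,e},\qquad Z_e,\qquad\text{and the pieces } B(\alpha,S)\text{ with } e\in S.
\]
A large piece has $k^2$ hubs and is mapped with degree at most $k$. So its image is not a slot piece, and the degree is exactly $k$. By Lemma \ref{lem:pieces}, it shares its image with no other piece.

All hubs of $A(\alpha,e)$ are marked with $\alpha$, so the same holds for all hubs of its image. Hence no small piece maps to $Z_e$.

Fix $e$. Some piece maps to $Z_e$, and by the above it is $D(\beta,e)$ for an end $\beta$ of $e$. Give $e$ to its other end $\alpha$. Since $Z_e$ is occupied, $D(\alpha,e)$ maps to $C_{\alpha,e}$ and occupies it. So the $k$ copies of $A(\alpha,e)$ map to slot pieces $B(\alpha,S)$ with $e\in S$. Reserve these slots for $e$. A small piece maps to a slot piece with degree $k$, so by Lemma \ref{lem:pieces} no slot is reserved twice.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hard}]
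The problem is in NP, since the cover and the $k$ automorphisms form a certificate. It is NP-hard by Lemmas \ref{lem:slots}, \ref{lem:yes} and \ref{lem:no}. For $k=2$, the claim on treewidth is Lemma \ref{lem:shape}.

Let $k\ge4$ be even, and let $G,H$ be the graphs constructed for two sheets. Take vertices $v_j$ for $j\in\Z_k$. For $i\in\Z_{k/2}$, add a copy $G\times\{i\}$ of $G$ with poles $(u_0,i)=v_{2i}$ and $(u_1,i)=v_{2i+1}$. Call $2i+1$ and $2i+2$ partners. For each $j\in\Z_k$, with partner $j'$, add a path $v_jp_jq_jv_{j'}$ with two new vertices. This defines $G'$. Let $H'$ be $H$ with a new triangle $xpq$. Then $|V(G')|=k|V(H')|$. Both graphs have treewidth $2$, since $G'$ is a subgraph of a graph obtained by gluing graphs of treewidth $2$ to the edges of a $k$-cycle.

Suppose that $\phi\colon G\to H$ is a double cover with deck involution $\sigma$. Use $\phi$ on every copy, and send $p_j$ to $p$ and $q_j$ to $q$. This is a cover $G'\to H'$. The maps $(z,i)\mapsto(z,i+1)$ and $(z,i)\mapsto(\sigma(z),-i)$ act on the indices of the $v_j$ by $j\mapsto j+2$ and $j\mapsto1-j$. Both preserve partners, so they extend to automorphisms of $G'$ by acting in the same way on the indices of the $p_j$ and $q_j$. They generate a dihedral group of order $k$ whose orbits are the fibers. So the cover is regular.

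Conversely, take any cover $G'\to H'$. By comparing degrees, the fiber over $x$ consists of the $v_j$. The interiors of the pieces of $H$ have more than two vertices. By Lemma \ref{lem:pieces}, the $k$ sets $\{p_j,q_j\}$ therefore map to $\{p,q\}$ and make up its whole preimage. Deleting them leaves a cover of $H$ by disjoint copies of $G$. So $G$ is a double cover of $H$.
\end{proof}

\section{Algorithms}

We give two restrictions under which the problem becomes easier. The first uses the rules of Section \ref{sec:rules}.

\begin{theorem}\label{thm:hyper}
Given a hyperelliptic graph $G$ and a graph $H$, one can decide in polynomial time whether $G$ is a double cover of $H$.
\end{theorem}

\begin{proof}
Each isomorphism test below involves a graph of treewidth at most $3$ with at most two distinguished vertices, so it takes polynomial time \cite{Bod90}.

\medskip\noindent\textsc{Step 1.} Consider an instance made up of some pieces of $G$ at $\{u,v\}$ and some pieces of $H$ at $x$. Suppose that we know which of the former fold onto which of the latter. If $u$ and $v$ are adjacent, we reject. Otherwise, by Lemma \ref{lem:P}, we must decide whether Rule P can remove all pieces.

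Call a piece of $G$ \emph{foldable} if it folds onto one of the pieces of $H$ present at the start. A piece $A$ that is not foldable must be removed in a pair, together with pieces $A'\equiv\overline A$ and $B\cong A^\circ$. All choices of $A'$ and $B$ give isomorphic outcomes. So we make any such choice, or reject if there is none. We repeat this until all remaining pieces of $G$ are foldable. If at most two remain, we try all possibilities.

Otherwise there are three edge-disjoint $u$--$v$ paths. If a pole had two neighbors in the interior of a remaining piece, it would lie on a cycle that avoids the other pole. This contradicts Lemma \ref{lem:three}. So each remaining piece has exactly one edge at each pole.

It follows that a piece $B$ of $H$ needs a fold if its root has degree $1$ and a pair if its root has degree $2$. For larger degrees we reject. If the root has degree $2$, then $A^\circ\cong B$ determines $A$ up to $\equiv$ and mirror image, and $A\equiv\overline A$ for foldable $A$. So again all choices give isomorphic outcomes, and we make one or reject. When only roots of degree $1$ are left, we test for a perfect matching in the bipartite graph of folds.

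\medskip\noindent\textsc{Step 2.} For every admissible piece $A$ of $G$, at any two poles, and every piece $B$ of $H$, at any root, we decide whether $A$ folds onto $B$. There are polynomially many such questions, and we treat them in order of increasing interior of $A$. If $A$ does not meet the hypotheses of Rule S, the answer is no by Theorem \ref{thm:rules}(ii). Otherwise we try all choices of $y$ in Rule S. By Theorem \ref{thm:rules}(iii), Step 1 decides each outcome from earlier answers.

\medskip\noindent\textsc{Step 3.} We run Step 1 on $G$ and $H$ for every constraint $(\{u,v\},x)$ at which all pieces of $G$ are admissible. By Theorem \ref{thm:rules}(i), $G$ is a double cover of $H$ precisely when one of these instances is solvable.
\end{proof}

For the second restriction we need to list groups. There are $k^{O(\log^2k)}$ groups of order $k$ \cite{Pyber}. The following effective version uses only standard arguments, which we include for completeness.

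\begin{lemma}\label{lem:groups}
In time $k^{O(\log^2k)}$ one can produce a list of multiplication tables that contains every group of order at most $k$, up to isomorphism.
\end{lemma}

\begin{proof}
By the classification of finite simple groups, each nonabelian simple group $T$ is generated by two elements \cite{AG}. It also embeds in a symmetric group or a group $\mathrm{PGL}_d(q)$ of order at most $|T|^{C}$, for an absolute constant $C$. By trying pairs of elements in these groups, we list the simple groups of order at most $k$ in time $k^{O(1)}$. This also gives their direct powers $N$ of order at most $k$, to which we add the elementary abelian groups.

Following a chief series, every group of order at most $k$ arises from the trivial group in at most $\lambda=\lceil\log_2k\rceil$ steps. Each step passes from a group $Q$ to a group $\Gamma$ with a normal subgroup $N$ as above and $\Gamma/N\cong Q$. Fix at most $\lambda$ generators $q_i$ of $Q$. As $N$ also has a generating set of size at most $\lambda$, we can list $\Aut(N)$ by trying $|N|^\lambda$ maps.

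If $N$ is nonabelian, its center is trivial and $\Gamma$ embeds in $Q\times\Aut(N)$. The image is generated by the inner automorphisms and by elements $(q_i,\theta_i)$. We try the at most $|N|^{\lambda^2}$ choices of the $\theta_i$, and abandon a choice once it has produced more than $|Q||N|$ elements.

If $N$ is an elementary abelian $p$-group, we try the at most $|N|^{\lambda^2}$ actions of $Q$ on $N$. For each, we compute $H^2(Q,N)$ by linear algebra and build one extension per class. Restriction to a Sylow $p$-subgroup $P$ of $Q$ is injective on $H^2(Q,N)$ \cite[Chapter III]{Brown}. A power-commutator presentation of $P$ has at most $\lambda^2$ relators, and an extension class of $P$ is determined by their values on lifts of the generators. So $|H^2(Q,N)|\le|N|^{\lambda^2}$.

For a given sequence of kernels $N$, whose orders have product at most $k$, we thus make at most $k^{2\lambda^2}$ choices in total. There are $k^{O(\lambda)}$ such sequences.
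\end{proof}

\begin{theorem}\label{thm:fixed}
For every fixed $H$, one can decide in time $n^{O(\log^2 n)}$ whether a graph $G$ with $n$ vertices is a regular cover of $H$.
\end{theorem}

\begin{proof}
We may assume that $k=n/|V(H)|$ is an integer and that $G$ and $H$ have the same maximum degree. For each group of order $k$ from Lemma \ref{lem:groups}, try all $k^{|E(H)|}$ voltage assignments on $H$. Test whether the lift is isomorphic to $G$. As the degrees are bounded, each test takes polynomial time \cite{Luks}.
\end{proof}

\begin{remark}
Voltage assignments also describe the regular covers of graphs with loops and parallel edges \cite{GT}, so Theorem \ref{thm:fixed} holds for these with the same proof.
\end{remark}

\section{Conclusion}

Recognizing regular covers is NP-complete for every number of sheets $k\ge2$, and for even $k$ already at treewidth $2$. Double covers can be recognized in polynomial time when the covering graph is hyperelliptic. No fixed base graph gives an NP-hard problem, unless NP can be solved in quasipolynomial time.

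Several questions remain. (a) Can the regular covers of every fixed graph be recognized in polynomial time? (b) Is \textsc{$2$-FoldCover} NP-complete for graphs of bounded degree? (c) Is it polynomial for graphs of bounded gonality? (d) Can planar \textsc{RegularCover} be solved in time $2^{o(|E(H)|)}$ times a polynomial?

\end{document}
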